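# Which toral rotations have a Markov partition?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an action of $\mathbb Z^d$ by rotations of a torus has a Markov partition if and only if its rotation vectors are computable and generate a group of rank at least two. In particular, every computable, free, minimal toral $\mathbb Z^2$-rotation is isomorphic to a minimal, uniquely ergodic Wang shift. We also prove that a $\mathbb Z^2$-rotation of $\mathbb T^2$ has a polygonal Markov partition if and only if it is free and defined over a real quadratic field. This answers questions of Labbé.

## 1. Introduction

We write $|\cdot|$ for the sup norm, $\|\cdot\|$ for the induced distance to $0$ on a torus, $B(R)=\{u\in\mathbb Z^d:|u|\le R\}$, and $\sigma$ for the shift.

A real $k\times d$ matrix $A$, with $d,k\ge1$, defines the *rotation* $R_A$, in which $u\in\mathbb Z^d$ acts on $\mathbb T^k$ by $z\mapsto z+Au$. Its *rank* is the rank of the subgroup $A\mathbb Z^d$ of $\mathbb T^k$. The action is free exactly when the rank is $d$.

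Let $\mathcal P=(P_s)$ be a finite family of disjoint open sets with dense union in $\mathbb T^k$. A finite pattern $w$ is *allowed* if
$$D(w)=\bigcap_u\,(P_{w(u)}-Au)\ne\emptyset .$$
Let $X_{\mathcal P}$ be the subshift of configurations all of whose patterns are allowed. Following Labbé [1, 2], $\mathcal P$ is a *Markov partition* if $X_{\mathcal P}$ is a shift of finite type (SFT) and $\bigcap_m\overline{D(x|_{B(m)})}$ is a single point for each $x\in X_{\mathcal P}$. Sending $x$ to this point is then a factor map onto $R_A$. A partition of $\mathbb T^2$ is *polygonal* if its boundaries lie in finitely many segments.

Labbé [2] proved that the partition underlying the Jeandel–Rao tilings is Markov. He closed with four questions.

1. Which toral rotations admit a coding of finite type?
2. Is there a Markov partition of $\mathbb T^2$ for a rotation involving algebraic numbers of degree at least $3$?
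3. Do polyhedral Markov partitions for $\mathbb Z^d$-rotations of $\mathbb T^d$ occur only for quadratic parameters?
4. Are there examples in which no vector $Au$, $u\neq0$, is parallel to a lattice vector?

**Known results.** Markov partitions have been found for golden and metallic mean rotations [1, 2, 3] and, in 2026, for the hat tilings [4]. All of these have quadratic parameters. Kari, Labbé and Mostert [5] construct aperiodic Wang tiles with prescribed quadratic stripe densities. Le, Piunikhin and Sadov [6] give coloured local rules for quadratic planes in $\mathbb R^4$. Bédaride and Fernique [7] show that canonical octagonal tilings with uncoloured weak local rules have quadratic slope. Mozes' theorem [9] gives finite type covers of substitution systems.

The most general result is due to Fernique and Sablik [8]: a plane can be enforced by *weak* coloured local rules if and only if it is computable. Their tilings may fluctuate around the plane and carry an auxiliary computing layer, so the rotation appears only as a factor. A Markov partition requires much more: a generic point of the torus must determine the whole tiling, and every tiling must be a limit of such tilings.

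**New results.** A real number is *computable* if an algorithm approximates it to any requested precision.

**Theorem A.** *The rotation $R_A$ has a Markov partition if and only if the entries of $A$ are computable and $R_A$ has rank at least $2$. In that case the partition can be chosen with boundaries of measure zero. If moreover $R_A$ is minimal, the resulting SFT is minimal, uniquely ergodic and measurably isomorphic to $R_A$.*

No Diophantine condition and no bound on computation time is assumed.

**Theorem B.** *For $d=k=2$, the rotation $R_A$ has a polygonal Markov partition if and only if it is free and the entries of $A$ lie in one real quadratic field.*

**Corollary C.** *Let $d\ge2$. A finitely generated subgroup $E\subset\mathbb T^d$ is the eigenvalue group of an aperiodic, minimal, uniquely ergodic $\mathbb Z^d$-SFT with pure point spectrum and continuous eigenfunctions if and only if $E$ is dense and consists of computable points.*

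Theorem A answers Question 1, and Theorem B answers Question 3 for $d=2$. For Question 2, the matrices $\sqrt[3]2\,I$ and $\pi I$ have Markov partitions, none of them polygonal. For Question 4, the matrix $\left(\begin{smallmatrix}\sqrt2&-1\\1&\sqrt2\end{smallmatrix}\right)$ even has a polygonal one.

**Method.** We use the self-simulating tilings of Durand, Romashchenko and Shen [10], and the "slots" with which Durand and Romashchenko [11] obtain minimality. Neither applies as it stands. The rigid grids of [10] create an odometer factor, which the rotation does not determine. The slots of [11] copy patterns to places where they would indicate the wrong point of the torus.

We replace the rigid hierarchy by a sequence of induced rotations, in the spirit of the Rauzy induction of [2], so that the grids are governed by eigenfunctions of $R_A$ itself. We also let a slot open only when its content agrees with the local position in the torus. The construction is given in full in Sections 3–7. Section 8 proves Theorem B.

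## 2. Reductions and necessity

Call a factor map $\pi:X\to\mathbb T^k$ *tight* if the set $Z$ of points with exactly one preimage has full measure and $\pi^{-1}Z$ is dense in $X$. The main work is the following.

**Theorem 2.1.** *If $d\ge2$, $A$ is computable and $R_A$ is free, then there is a tight factor map from an SFT onto $R_A$.*

**Lemma 2.2.** *If an SFT $X$ has a tight factor map $\pi$ onto $R_A$, then $X=X_{\mathcal P}$ for a Markov partition $\mathcal P$ with null boundaries. If $R_A$ is minimal, then $X$ is minimal and uniquely ergodic, and $\pi$ is a measurable isomorphism.*

*Proof.* Let $P_s$ be the set of points all of whose preimages have the symbol $s$ at the origin. These sets are open and disjoint, and they cover $Z$. So their boundaries are null.

The set $D(w)$ consists of the points whose whole fibre lies in the cylinder of $w$. Since $\pi^{-1}Z$ is dense, $D(w)\ne\emptyset$ exactly when $w$ occurs in $X$. Also $\overline{D(x|_{B(m)})}$ lies in the image of a cylinder around $x$, so it shrinks to $\pi(x)$.

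If $R_A$ is minimal, a nonempty closed invariant subset of $X$ maps onto $\mathbb T^k$. It therefore contains $\pi^{-1}Z$ and equals $X$. Every invariant probability measure projects to Haar measure, so it is carried by $\pi^{-1}Z$, where $\pi$ is injective. ∎

The next argument is that of [8], in dynamical form.

**Lemma 2.3.** *If a nonempty SFT $X$ has a continuous equivariant map to $R_A$, then $A$ is computable.*

*Proof.* As $X$ is totally disconnected, the map lifts to a continuous $f:X\to\mathbb R^k$. Let $M\ge\max|f|$ be a positive integer. The function $f(x)+Ae_i-f(\sigma^{e_i}x)$ is continuous and $\mathbb Z^k$-valued, so it is given by a finite table. Extend the table arbitrarily to patterns not occurring in $X$.

On $X$, the average of this function over $m$ steps in direction $e_i$ is within $2M/m$ of $Ae_i$. Given $m$, search for $R$ such that all locally admissible patterns on $B(R)$ give averages within $4M/m$ of one another. By compactness the search ends. Any of these averages is within $6M/m$ of $Ae_i$. ∎

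*Proof of Theorem A, given Theorem 2.1.* Suppose $\mathcal P$ is Markov. Then $A$ is computable by Lemma 2.3. The kernel of the action fixes $X_{\mathcal P}$ pointwise. In rank $0$ this makes $X_{\mathcal P}$ finite, which is absurd. In rank $1$, a generator of the infinite cyclic part of $A\mathbb Z^d$ acts on $X_{\mathcal P}$ as a one-dimensional SFT. It therefore has a periodic point, although it has none on the torus. So the rank is at least $2$.

Conversely, write $A\mathbb Z^d\cong\mathbb Z^{d'}\times\Phi$ with $d'\ge2$ and $\Phi\subset\mathbb T^k$ finite. Theorem 2.1 gives a $\mathbb Z^{d'}$-SFT $X$ with a tight map onto the torus $\mathbb T^k/\Phi$. Lift this map to a continuous $f:X\to\mathbb T^k$. For $u\in\mathbb Z^{d'}$, the cocycle $c(x,u)=f(x)+Au-f(\sigma^ux)\in\Phi$ is locally constant. Let $\mathbb Z^{d'}\times\Phi$, and hence $\mathbb Z^d$, act on $X\times\Phi$ by
$$(u,\varphi')\cdot(x,\varphi)=(\sigma^ux,\ \varphi+\varphi'+c(x,u)).$$
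Coded by $(x(0),\varphi)$, this system is a $\mathbb Z^d$-SFT: it is defined by the rules of $X$, finitely many periodicities, and local rules for the increments of $\varphi$. The map $(x,\varphi)\mapsto f(x)+\varphi$ is tight. Apply Lemma 2.2. ∎

*Proof of Corollary C.* Computability is necessary by Lemma 2.3. If $E$ is not dense, some $\sigma^u$ with $u\ne0$ acts trivially on $L^2$, contradicting aperiodicity.

Conversely, write $E=E_0\oplus\Phi$ with $E_0$ free and $\Phi$ finite. Then $E_0$ is dense. A matrix whose rows form a basis of $E_0$ defines a free minimal rotation. Take the product of its SFT with the finite rotation dual to $\Phi$. This is a tight SFT extension of the minimal rotation on the dual of $E$, and the last part of the proof of Lemma 2.2 applies. ∎

## 3. A sequence of induced rotations

Until the end of Section 7 we assume the hypotheses of Theorem 2.1. Levels are indexed by $n\ge n_0$. Put
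$$K=10d,\quad r=3K,\quad \varepsilon_n=2^{-n^2},\quad \eta_n=2^{-n}\varepsilon_n,\quad T_n=2^{n^4},\quad N_n=T_n^2 .$$
Implied constants depend on $d$, $k$ and a program computing $A$, but never on $n_0$. We take $n_0$ large. In particular, quantities that are $O(\varepsilon_{n+1})$ are at most $\eta_n$, and quantities that are $O(\eta_n)$ are at most $n\eta_n\le\varepsilon_n$.

Let $\kappa_n=k+d(n-n_0)$. We construct closed subgroups $H_n\subset\mathbb T^{\kappa_n}$ and matrices $A_n$, with entries in $[-1,1]$, such that $u\mapsto A_nu$ embeds $\mathbb Z^d$ in $H_n$. For $h\in H_n$ and $t\in\mathbb R^d$ put
$$\hat A_nt=(A_nt,t),\qquad [h,t]_n=(h+A_nt,\ t)\in\mathbb T^{\kappa_{n+1}}.$$
The points $[h,t]_n$ form a group $\hat H_n$, the *suspension*. The only identifications are $[h,t]_n=[h+A_nu,t-u]_n$ for $u\in\mathbb Z^d$. The cosets of $\hat A_n\mathbb R^d$ are called *flow lines*.

We start from $H_{n_0}=\mathbb T^k$ and $A_{n_0}\equiv A \pmod 1$. We also set $\hat H_{n_0-1}=\mathbb T^k$.

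**Lemma 3.1.** *There are such $H_n,A_n$, real $d\times d$ matrices $C_n$ and finite sets $S_n$ with the following properties. The matrices and the sets $S_n$ are computable uniformly in $n_0$ and $n$.*

1. *$H_n$ is an $\eta_n$-dense subgroup of $\hat H_{n-1}$.*
2. *$|C_nv-KN_nv|\le\varepsilon_{n+1}|v|$ for all $v$, and $A_{n+1}-\hat A_nC_n$ is an integer matrix.*
3. *The map $\psi_n:[h,s]_{n+1}\mapsto h+\hat A_nC_ns$ is an isomorphism $\hat H_{n+1}\to\hat H_n$.*
4. *$S_n\subset(\varepsilon_n\mathbb Z/\mathbb Z)^{\kappa_n}$ is $10\varepsilon_n$-separated and lies within $\varepsilon_n$ of $H_n$. Every point of $\hat H_{n-1}$ is within $12\varepsilon_n$ of $S_n$.*

*Proof.* We carry along an integer matrix inducing an isomorphism $\mathbb T^{k+d}\to\hat H_n$. From it, compute $Q$ such that the $Q$-torsion points of $\hat H_n$ are $\eta_{n+1}$-dense in $\hat H_n$.

By freeness, $t\mapsto\hat A_nt\in\hat H_n$ is injective. So the group of integer combinations of the rows of $\hat A_n$ has trivial annihilator, and is dense in $\mathbb R^d$. A search therefore finds an integer matrix $\chi$, with all entries divisible by $Q$, such that $C_n=(\chi\hat A_n)^{-1}$ satisfies the inequality in (2). Put
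$$H_{n+1}=\{z\in\hat H_n:\chi z=0\text{ in }\mathbb T^d\},\qquad A_{n+1}=\hat A_nC_n+J,$$
where the integer matrix $J$ brings the entries into $[-1,1]$. The group $H_{n+1}$ contains the $Q$-torsion, which gives (1). The matrix $A_{n+1}$ embeds $\mathbb Z^d$ in $H_{n+1}$.

Since $\chi\hat A_nC_n=I$, the map $(h,s)\mapsto h+\hat A_nC_ns$ from $H_{n+1}\times\mathbb R^d$ to $\hat H_n$ is onto, with kernel $\{(-A_{n+1}v,v):v\in\mathbb Z^d\}$. This proves (3). The inverse of $\psi_n$ is the integer matrix $z\mapsto(z+J\chi z,\chi z)$, so the induction continues.

For (4), round the $Q$-torsion points to the $\varepsilon_{n+1}$-grid and take a maximal $10\varepsilon_{n+1}$-separated subset. For $S_{n_0}$, do the same with the whole $\varepsilon_{n_0}$-grid. ∎

We identify every $\hat H_n$ with $G=\hat H_{n_0}=\mathbb T^{k+d}$ through the maps $\psi_n$, and we identify $h\in H_n$ with $[h,0]_n$. These identifications preserve Haar measure and flow lines. Every flow line meets $H_n$ in exactly one coset of $A_n\mathbb Z^d$.

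Define $q_n:\mathbb T^{\kappa_n}\to S_n$ by rounding each coordinate down to a multiple of $\varepsilon_n$ and then taking the nearest point of $S_n$. Ties are always broken lexicographically. By (4):

* **(Q1)** If $h\in H_n$ and $\|h'-h\|\le\varepsilon_n$, then $\|q_n(h')-h\|\le20\varepsilon_n$.
* **(Q2)** If $a\in S_n$ and $\|h'-a\|\le3\varepsilon_n$, then $q_n(h')=a$.

Call $h\in H_n$ *stable* if $q_n$ is constant on the ball of radius $n\eta_n$ about $h$.

* **(Q3)** The unstable points have Haar measure $O(n^22^{-n})$ in $H_n$.

Indeed, by induction using (1), each coordinate is a nonzero character of the torus $\hat H_{n-1}$. It therefore maps $H_n$ onto an $\eta_n$-dense closed subgroup of the circle. So it lies within $n\eta_n$ of $\varepsilon_n\mathbb Z$ with probability $O(n\eta_n/\varepsilon_n)$. There are $O(n)$ coordinates.

**Advice.** These data may be very slow to compute, so the tiles will guess them and check the guess at higher levels. Compute $\tilde A_n$ with entries in $N_n^{-2}\mathbb Z$ and within $N_n^{-2}$ of those of $A_n$. The *true advice* $\alpha_n$ is the binary string listing
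$$S_{n_0},\ \tilde A_{n_0},\ S_{n_0+1},\ \dots,\ \tilde A_n,\ S_{n+1}$$
in fixed-length formats, with sets given by their indicator vectors. Its length is $2^{O(n^3)}$.

One machine, given $n_0$, prints the infinite string having all the $\alpha_n$ as prefixes. A string of the same length as $\alpha_n$ is *plausible* if it does not contradict what this machine prints in $n$ steps.

## 4. The local rules

A configuration of level $n$ will be mostly blank. Its non-blank sites will form a slightly distorted grid, cut into blocks, and each block will simulate one site of level $n+1$. We write $N=N_n$ and $T=T_n$.

### Grids

A *grid* is a map $F:\mathbb Z^d\to\mathbb Z^d$ with $|F(w+e_i)-F(w)-Ke_i|\le1$ for all $w$ and $i$. It satisfies
$$|F(w)-F(w')-K(w-w')|\le d\,|w-w'|.\tag{4.1}$$

**Lemma 4.1.** *A set $D\subset\mathbb Z^d$ is the image of a grid if and only if it is $(K-d)$-separated, every site is within $K$ of $D$, and $D$ has a point within $1$ of $z\pm Ke_i$ for every $z\in D$, every $i$ and both signs. The grid is unique up to translating $w$.*

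*Proof.* For a grid, (4.1) gives the separation. Let $F(w)$ be nearest to a site $u$, at distance $\delta$. Moving $w$ by the integer vector nearest to $(u-F(w))/K$ shows that $\delta\le K/2+d(\delta/K+1/2)$. Hence $\delta<K-d$.

Conversely, by separation, the maps sending $z$ to the point of $D$ near $z+Ke_i$ are well-defined commuting bijections. An orbit is the image of a grid. It is all of $D$ because $\delta<K-d$. ∎

### Records and labels

A symbol of level $n$ is either blank or a *record* $(\alpha,p,a,b)$, consisting of:

* an *advice* $\alpha$, of the same length as $\alpha_n$;
* an *address* $p\in\{0,\dots,N-1\}^d$;
* a *tag* $a\in S_{n+1}$;
* a *state* $b$, described below.

Throughout the definition of the rules, $\tilde A_n$, $S_n$, $S_{n+1}$ and $q_n$ are read from the advice in the records.

Write $a=(a^1,a^2)\in\mathbb T^{\kappa_n}\times\mathbb T^d$, and let $\bar a\in[0,1)^d$ represent $a^2$. The *estimate* of a record is
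$$\theta(p,a)=(a^1+K\tilde A_np,\ a^2).$$
Non-blank sites are called *marks*. If the mark nearest to a site $u$ is $z$, with address $p$ and tag $a$, the *label* of $u$ is
$$\lambda(u)=q_n\big(a^1+\tilde A_n(Kp-\bar a+u-z)\big)\in S_n.\tag{4.2}$$

When the marks of a configuration $x$ form a grid $F$, put $y=x\circ F$. Adjacency and connectedness of records refer to the index $w$ of $y$.

The records $y(w)$ and $y(w+e_i)$ obey the **address rule** if the address increases by $e_i$ modulo $N$, and the two tags are equal unless the address wraps around.

### States

Let $\mathsf M$ be the code of a one-tape Turing machine, to be chosen below. Let $\ell=2^{O(n^3)}$ be the length of a fixed-length binary code for level $n+1$ patterns on $B(r)$. The machine runs on inputs
$$(\mathsf M,n_0,n,\alpha,a,W_0,\dots,W_d),\qquad W_i\in\{0,1\}^\ell,\tag{4.3}$$
whose fields occupy fixed positions. Let $c(i,j)<T$ be the position of the $j$th bit of $W_i$.

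For $1\le i\le d$ and $1\le j\le\ell$, a *wire* runs from $c(i,j)e_1$ to $c(0,j)e_1+Ne_i$ as follows. It takes $j$ steps in direction $e_2$, moves along $e_1$ to its final first coordinate, and takes $j$ steps in direction $-e_2$. If $i\ge2$, it then takes $N$ steps in direction $e_i$. We repeat all wires $N\mathbb Z^d$-periodically. Each site is visited at most $8d$ times.

A state consists of one bit for each visit of a wire, together with a symbol of the space-time diagram of $\mathsf M$. The **state rule** at $w$ involves only $y(w)$ and the states on $w+B(1)$. According to the address of $y(w)$, it imposes the following.

* Consecutive bits of a wire are equal. At each end of a wire, its bit equals the tape letter.
* The addresses $(j,t,0,\dots,0)$ with $0\le j,t\le T$ hold a space-time diagram. Row $0$ is the initial configuration on input (4.3), with $\alpha$ and $a$ taken from the record and the bits of the $W_i$ constrained only by the wires. Each later cell is the usual function of the cells below it. No cell is in the rejecting state.
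* All unused components are $0$.

On the *core* $[2T,N-2T]^d$, the rule just says that the state is $0$.

**Lemma 4.2.** *Consider a pattern of records on $B(4)$ with constant advice, obeying the address rule everywhere and the state rule on $B(3)$. It is determined by its outer layer $B(4)\setminus B(3)$.*

*Proof.* The addresses are clearly determined. From an inner site, one of the directions $\pm e_1$ reaches the outer layer without wrapping around, so the tags are determined. Every wire is longer than the cube and can be followed to the outer layer, so the wire bits are determined. The diagram symbols then follow row by row. ∎

### Samples and slots

Fix the advice. A *sample* is a pattern as in Lemma 4.2 with at least one address outside the core. There are $O(TN^{d-1})$ possible central addresses. So samples can be coded, by central address, tags and states, in
$$(d-\tfrac12)\log_2N+O(n^3)$$
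bits.

The *gallery* is the set of addresses $\mathcal G=[N/4,3N/4]^d$. A *gallery record* is a record with address in $\mathcal G$. Samples contain no gallery records.

The *slots* are the cubes $c+B(4)$ with $c\in20\mathbb Z^d\cap[N/3,2N/3]^d$, numbered lexicographically. There are more slots than codes. Assign to each sample the slot whose number is its code. The slot $c+B(4)$ of a sample $\xi$ is *open* for the tag $a$ if
$$\|\theta(\xi(j))-\theta(c+j,a)\|\le\eta_n\qquad\text{for all }j\in B(4).\tag{4.4}$$

Let $\Pi_a$ be the pattern on the core that has the record $(\alpha,p,a,0)$ at $p$, except that each open slot holds its sample.

### The rules

Let $X_n$ be the SFT defined by the following rules. Here $a_w$ is the tag of $y(w)$.

* **(R1)** The marks satisfy the conditions of Lemma 4.1.
* **(R2)** Adjacent records have the same advice, and it is plausible.
* **(R3)** $F(w+e_i)-F(w)=Ke_i+\operatorname{round}(\bar a_w-\bar a_{w+e_i})$.
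* **(R4)** $\|\lambda(u+e_i)-\lambda(u)-\tilde A_ne_i\|\le50\varepsilon_n$.
* **(R5)** If $y(w)$ is a gallery record with address $p$ and tag $a$, then $y(w+j)=\Pi_a(p+j)$ for all $j\in B(1)$.
* **(R6)** Adjacent non-gallery records obey the address rule.
* **(R7)** If $w+B(1)$ holds no gallery record, the state rule holds at $w$.

Rules concerning $w$ are attached to the site $F(w)$. The rules at a site $u$ can be checked from $x|_{u+B(r)}$. A rule counts as violated if something in it is undefined.

### The machine

Consider the algorithm that accepts (4.3) exactly when:

* all the $W_i$ code patterns, and $W_i(u)=W_0(u+e_i)$ whenever $i\ge1$ and both sides are defined;
* $W_0$ obeys, at its centre, the level $n+1$ rules defined from $\mathsf M$;
* the centre of $W_0$ has label $a$, and the advice in $W_0$ extends $\alpha$.

This algorithm treats $\mathsf M$ as data. It consults the transition table of $\mathsf M$ but never runs it. Apart from that, it scans tables, does arithmetic, decodes boundedly many slot numbers and runs the advice printer for $n+1$ steps. Its running time is therefore $\operatorname{poly}(|\mathsf M|)\,2^{O(n^3)}$, uniformly in $n_0\le n$.

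Now let $\mathsf M$ be the code of this algorithm, and then choose $n_0$ large. For all $n\ge n_0$ the computation halts within $T_n$ steps. Put $X=X_{n_0}$.

## 5. The hierarchy

Fix the advice. Given $a:\mathbb Z^d\to S_{n+1}$ and $W:\mathbb Z^d\to\{0,1\}^\ell$, define an array of records $Y(a,W)$ as follows. On *block $v$*, namely $Nv+[0,N)^d$, use the addresses $w\bmod N$ and the tag $a(v)$. Use the wire bits and the diagram given by $W_0=W(v)$ and $W_i=W(v+e_i)$. Finally, overwrite the open slots with their samples.

With the true advice, this array obeys (R2), (R5) and (R6). It obeys (R7) except at rejecting cells.

If $a$ and $W$ list the labels and the radius $r$ windows of a level $n+1$ configuration $x'$, we write $Y(x')$.

**Lemma 5.1.** *Every $x\in X_n$ has the true advice, and $x\circ F=Y(x')$ for some grid $F$ and some $x'\in X_{n+1}$.*

*Proof.* Let $y(w_0)$ be a gallery record with address $p_0$ and tag $a$. By (R5), $p_0$ is not in an open slot. The gallery minus the open slots is connected, so (R5) gives
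$$y(w_0-p_0+p)=\Pi_a(p)\qquad(p\in\mathcal G+B(1)),$$
except perhaps at the inner sites of open slots. In particular, every gallery record lies in a connected set of gallery records of diameter $N/2$.

The outer layer of an open slot has no gallery record, so its interior has none either. Thus (R6) and (R7) apply there, and by Lemma 4.2 the slot holds its sample. Call such an occurrence of a sample an *exhibit*.

An exhibit is a connected component of the set of non-gallery records, surrounded by a connected shell of gallery records. Overwrite every exhibit with the records $(\alpha,p,a,0)$ that continue its shell. Afterwards all adjacent pairs obey the address rule. Indeed, a pair containing an original gallery record lies in a copy of $\mathcal G+B(1)$, whose rim is connected and too large to meet an exhibit. Any other pair either lies in one exhibit, or is untouched and obeys (R6).

So, after translating $w$, the addresses are $w\bmod N$ and the tags are constant on blocks. Outside the galleries nothing was changed, and the state rule holds. Hence the original $y$ is some $Y(a,W)$ in which every computation accepts. Acceptance says that the $W(v)$ are the windows of a configuration $x'\in X_{n+1}$ with labels $a(v)$, whose advice extends that of $x$.

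Iterating, the advice of $x$ is a prefix of a plausible string at every higher level. It is therefore true. ∎

We call $x'$ a *parent* of $x$, and $x$ a *child* of $x'$. The only freedom is to replace $(F,x')$ by $(F(\cdot+Nv),\sigma^vx')$. By (R3), two children of $x'$ differ by a shift.

A site *belongs* to the block of its nearest mark. The *principal* parent is the one for which the origin belongs to block $0$. It depends continuously on $x$, since any gallery record locates the blocks. Iterating gives the *ancestors* $x_j\in X_j$ of $x$.

By (4.1), if the origin belongs to block $0$ and $R\ge1$ is an integer, then
$$\text{all marks of blocks }v\notin B(R)\text{ are at distance at least }RN\text{ from the origin.}\tag{5.1}$$
In particular, all sites of $B(2R)$ belong to blocks in $B(R)$.

## 6. The factor map

From now on all advice is true. Say that $g\in H_n$ *$\delta$-fits* a labelling $\lambda$ on $V$ if $\|\lambda(u)-g-A_nu\|\le\delta$ for all $u\in V$. It *fits* a configuration if it $20\varepsilon_n$-fits its labels on all of $\mathbb Z^d$.

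**Lemma 6.1 (descent).** *Let $y=Y(a,W)$. Suppose $g'\in H_{n+1}$ $\delta$-fits $a$ on $V$, where $\delta\le\eta_n$ and $V$ is a ball $B(R)$ or $\mathbb Z^d$. Write $g'=[g,t]_n$. For $w=Nv+p$ in a block $v\in V$ put*
$$\tau(w)=t+C_nv+Kp,\qquad F(w)=\operatorname{round}\big(\tau(w)-\bar a_w\big).\tag{6.1}$$

1. *The rounding error is at most $3\eta_n$, and $F$ solves (R3) on these blocks. Every solution arises from exactly one choice of $(g,t)$.*
2. *Suppose a configuration has records $y$ on a grid extending $F$. At every site $u$ belonging to a block in $V$,*
$$\lambda(u)=q_n\big(g+A_nu+O(\eta_n)\big),\qquad \|\lambda(u)-g-A_nu\|\le20\varepsilon_n.\tag{6.2}$$
3. *If $V=\mathbb Z^d$, placing $y(w)$ at $F(w)$ gives a configuration that obeys (R1)–(R6) and is fitted by $g$.*

*Proof.* By Lemma 3.1(2), $[g,\tau(w)]_n=g'+A_{n+1}v+(KA_np,0)$. Hence, outside the open slots,
$$\|\theta(y(w))-[g,\tau(w)]_n\|\le\delta+\varepsilon_{n+1}.\tag{6.3}$$
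By (4.4), the left side is at most $3\eta_n$ inside the open slots too.

The last $d$ coordinates of this estimate bound the rounding error. Since $\tau(w+e_i)-\tau(w)=Ke_i+O(\varepsilon_{n+1})$, also across block boundaries, (R3) follows. Solutions of (R3) differ by constants, and replacing $(g,t)$ by $(g+A_nu,t-u)$ subtracts $u$ from $F$. This proves (1).

Let $p_w$ be the address of $y(w)$. The first $\kappa_n$ coordinates of the estimate give
$$a_w^1+K\tilde A_np_w=g+A_n(F(w)+\bar a_w)+O(\eta_n).$$
Substituting in (4.2) and using (Q1) proves (2). For (3), the rule (R3) makes $F$ a grid, and (6.2) implies (R4). ∎

Given $y$ and $F$, call $g$ the *descent* of $g'$. The vector $t$ is the lift of the last $d$ coordinates of $g'$ that lies within $3\eta_n$ of $F(0)+\overline{a(0)}$. So $g$ depends only on $g'$, $a(0)$ and $F(0)$. If $g_1'$ and $g_2'$ both satisfy the hypothesis of the lemma, their descents satisfy
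$$\|g_1-g_2\|\le(1+d)\|g_1'-g_2'\|.\tag{6.4}$$

**Lemma 6.2.** *There are continuous equivariant maps $\pi_n:X_n\to H_n$ such that $\pi_n(x)$ fits $x$ and is the descent of $\pi_{n+1}(x')$ for every parent $x'$ of $x$. Every element of $X_{n+1}$ has a child in $X_n$.*

*Proof.* Let $x_j$, $j\ge n$, be the ancestors of $x=x_n$. For $m>n$, choose $g^m_m\in H_m$ within $\varepsilon_m$ of the label of the origin in $x_m$, and depending only on that label. By (R4), it $\eta_{m-1}$-fits $x_m$ on $B(1)$.

By Lemma 6.1 and (5.1), its successive descents $g^m_j$, $j<m$, are defined and $20\varepsilon_j$-fit $x_j$ on $B(2^{m-j})$. They are locally constant in $x$. By (6.4),
$$\|g^{m+1}_j-g^m_j\|\le21(1+d)^{m-j}\varepsilon_m .$$
So $g_j^m$ converges uniformly as $m\to\infty$. The limit $g_j$ fits $x_j$ and is the descent of $g_{j+1}$. Put $\pi_n(x)=g_n$.

By (6.4), any chain of parents carries at most one sequence with these two properties. By (6.1), the properties persist when each $x_j$ is replaced by a shift $\sigma^{u_j}x_j$ and $g_j$ by $g_j+A_ju_j$. This proves equivariance and the assertion about parents.

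Finally, for $x'\in X_{n+1}$ apply Lemma 6.1(3) to $Y(x')$ and $\pi_{n+1}(x')$. All computations accept, so the result lies in $X_n$. ∎

Call $\pi_n(x)$ the *phase* of $x$, and put $\pi=\pi_{n_0}$. A configuration and its parents have phases on the same flow line. Formula (6.2) holds everywhere with $g=\pi_n(x)$.

**Lemma 6.3.** *Each $\pi_n$ is onto.*

*Proof.* Let $g\in H_n$ and $m>n$. Pick $h\in H_{m+1}$ on the flow line of $g$, and put $a(v)=q_{m+1}(h+A_{m+1}v)$. Apply Lemma 6.1(3) to $Y(a,0)$ to get a configuration $x_m$, then to $Y(x_m)$ to get $x_{m-1}$, and so on. All these configurations obey (R1)–(R6). The configuration $x_n$ is fitted by a point of $g+A_n\mathbb Z^d$.

The configuration $x_m$ obeys all the rules on a ball of radius $1$, chosen inside a core. If $x_{j+1}$ obeys all the rules on a ball of radius $R$, the corresponding blocks accept. Then $x_j$ obeys all the rules on a ball of radius $2R$, by (5.1).

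Recentre and let $m\to\infty$ along a subsequence. We obtain an element of $X_n$ fitted by a point of the closure of $g+A_n\mathbb Z^d$. The distance to $I_n=\pi_n(X_n)$ is a continuous invariant function, so $g$ is within $40\varepsilon_n$ of $I_n$. Thus $I_n$ is $40\varepsilon_n$-dense for every $n$.

Now suppose $I_{n+1}$ is $\delta$-dense, and let $g\in H_n$. Choose $t$ with $[g,t]_n\in H_{n+1}$, and a point of $I_{n+1}$ within $\delta$ of it. Since children exist, this point can be written $[h,t']_n$ with $h\in I_n$ and $|t-t'|\le\delta$. Hence $\|g-h\|\le(1+d)\delta$.

So the closed set $I_n$ is $40(1+d)^{m-n}\varepsilon_m$-dense for every $m\ge n$. It therefore equals $H_n$. ∎

## 7. Tightness

**Lemma 7.1.** *Let $x\in X$ have ancestor $x_n$, and let $x_n^*\in X_n$ agree with $x_n$ on $B(r+2)$. Then $x_n^*$ is an ancestor of some $x^*\in X$ that agrees with $x$ on $B(2^{n-n_0})$. If $x^*_n$ and $x_n$ have the same phase, so do $x^*$ and $x$.*

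*Proof.* Block $v$ of $Y(x')$ depends only on $x'|_{v+B(r+1)}$. Suppose $x_{j+1}^*$ agrees with $x_{j+1}$ on $B(r+1+R)$, where $R\ge1$. Let $x_j^*$ be its child with the same $F(0)$ as $x_j$.

The blocks in $B(R)$ have the same records at the same positions in both configurations. By (5.1), $x_j^*$ agrees with $x_j$ on $B(r+1+2R)$, and $x^*_{j+1}$ is its principal parent. Now induct downwards on $j$. The last assertion holds because the descent depends only on $g'$, $a(0)$ and $F(0)$. ∎

We also use the following consequence of (4.1). If $F(w_0)$ is within $K$ of the origin, then
$$\text{every mark in }B(r+2)\text{ has its index in }w_0+B(4),\tag{7.1}$$
because $r+2+K<5(K-d)$.

**Lemma 7.2.** *Almost every $g\in\mathbb T^k$ has exactly one preimage under $\pi$.*

*Proof.* For $z\in G$ write $z=[h_n,s_n]_n$ with $s_n\in[0,1)^d$. Under Haar measure, $(h_n,s_n)$ is uniformly distributed on $H_n\times[0,1)^d$. Call $n>n_0$ *good* if $h_{n+1}$ is stable and
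$$s_n,\ s_{n+1}\in[1/n,\,1-1/n]^d .$$
By (Q3), this has probability $1-O(1/n)$. So almost every $z$ has infinitely many good $n$. Fix such a $z$ and put $g=h_{n_0}$. By Fubini's theorem and Lemma 6.3, it suffices to show that $g$ has at most one preimage.

Let $\pi(x)=g$, and let $g_n$ be the phase of the ancestor $x_n$. Write $g_{n+1}=[g_n,t_n]_n$ as in Lemma 6.1. Let $w_n\in[0,N_n)^d$ be the index of the mark of $x_n$ nearest to the origin. By (6.1), $t_n=-Kw_n+O(1)$.

By Lemma 3.1(3), we have $z=[g_n,s_n^\circ]_n$, where
$$s^\circ_{n_0}=s_{n_0},\qquad s^\circ_{n+1}=C_n^{-1}(s^\circ_n-t_n).$$
By induction, $|s_n^\circ|\le2$ and
$$s^\circ_{n+1}=w_n/N_n+O(1/N_n).$$
Also $s_n^\circ\equiv s_n\pmod1$. For good $n$ this forces $s_n^\circ=s_n$ and $s^\circ_{n+1}=s_{n+1}$. Consequently:

* $g_n=h_n$, $g_{n+1}=h_{n+1}$ and $t_n=s_n-C_ns_{n+1}$;
* block $0$ of $x_n$ has the tag $a=q_{n+1}(h_{n+1})$, by (6.2) and stability;
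* $w_n+B(4)$ lies in the core.

The core carries the records $\Pi_a$, at the positions given by (6.1). By (7.1), both $x_n|_{B(r+2)}$ and the phase of $x_n$ therefore depend only on $z$.

Let $\tilde x$ be another preimage of $g$. For good $n$, apply Lemma 7.1 with $x_n^*=\tilde x_n$. The resulting $x^*$ has phase $g$. It shares an ancestor with $\tilde x$, so it is a shift of $\tilde x$. By freeness, $x^*=\tilde x$. Thus $x$ and $\tilde x$ agree on $B(2^{n-n_0})$ for infinitely many $n$, and $x=\tilde x$. ∎

**Lemma 7.3.** *The configurations that are alone in their fibre are dense in $X$.*

*Proof.* Fix $x\in X$ and $n$. Let $F(w_0)$ be the mark of $x_n$ nearest to the origin, and let $\xi$ be the pattern of records on $w_0+B(4)$.

We claim that $\xi$ occurs in $\Pi_a$ for some $a\in S_{n+1}$. This is clear if $w_0+B(4)$ lies in the core. Otherwise this cube is far from the galleries, so $\xi$ is a sample. Let $c+B(4)$ be its slot, and put $z=[\pi_n(x_n),\tau(w_0)]_n\in\hat H_n$. By (6.3), with $\delta=20\varepsilon_{n+1}$,
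$$\theta(\xi(j))=z+K\hat A_nj+O(\varepsilon_{n+1})\qquad(j\in B(4)).$$
By Lemma 3.1(4), some $a\in S_{n+1}$ is within $12\varepsilon_{n+1}$ of $z-K\hat A_nc$. Then $\theta(c+j,a)$ satisfies the same estimate. So (4.4) holds, the slot is open for $a$, and the claim follows.

The set $U=\{h\in H_{n+1}:\|h-a\|<2\varepsilon_{n+1}\}$ is nonempty and open in $H_{n+1}$. The flow lines through $U$ form an open subset of $G$, which meets $H_{n_0}$. By Lemma 7.2, some $h\in U$ lies on the flow line of a point $g\in H_{n_0}$ that has a single preimage.

By Lemma 6.3, some $x'\in X_{n+1}$ has phase $h$. By (6.2) and (Q2), its label at the origin is $a$. So its children contain $\Pi_a$, and hence $\xi$. Choose the child $x_n^*$ in which the centre of this copy of $\xi$ sits at $F(w_0)$. By (R3) and (7.1), $x_n^*$ agrees with $x_n$ on $B(r+2)$.

Lemma 7.1 now gives $x^*\in X$ agreeing with $x$ on $B(2^{n-n_0})$. Its phase lies in $g+A\mathbb Z^d$, so it is alone in its fibre. Since $n$ was arbitrary, the lemma follows. ∎

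Lemmas 6.2, 6.3, 7.2 and 7.3 prove Theorem 2.1. This completes the proofs of Theorem A and Corollary C.

## 8. Polygonal Markov partitions

We prove Theorem B. Here $d=k=2$, and the notation of Sections 3–7 is no longer in force.

### Necessity

Let $\mathcal P$ be a polygonal Markov partition, with $X_{\mathcal P}$ defined by windows of radius $r$. By Theorem A the action is free. So $\Lambda=\mathbb Z^2+A\mathbb Z^2$ has rank $4$. Put $V=\mathbb Q\Lambda$.

Lift $\mathcal P$ to a periodic colouring of $\mathbb R^2$. Subdivide the boundary segments into *edges* meeting only at endpoints, and discard the edges with the same colour on both sides. This does not change the allowed patterns.

**Step 1. Every edge direction $D$, viewed as a line through $0$, satisfies $\dim_{\mathbb Q}(V\cap D)\ge2$.**

Otherwise $\Lambda\cap D$ is discrete. Choose $z$ on an edge of direction $D$ such that $z+\Lambda$ avoids all vertices and all edges of other directions. Only countably many points of the edge are excluded. Each of the finitely many edges modulo $\mathbb Z^2$ contains finitely many points of $z+\Lambda$. So $z+Au$ lies on an edge for only finitely many $u$.

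Approaching $z$ from the two sides gives distinct configurations $x^\pm\in X_{\mathcal P}$ that differ at finitely many sites. For a large ball $B$, disjoint occurrences of $x^+|_B$ can be replaced independently by $x^-|_B$ without leaving the SFT. A generic point of $D(x^+|_B)$ returns to this open set with bounded gaps. Hence $X_{\mathcal P}$ has positive entropy.

But the number of $m\times m$ patterns is bounded by the number of cells in an arrangement of $O(m^2)$ lines, which is $O(m^4)$. This is a contradiction.

**Step 2. There are no linear coordinates in which all edge directions are rational.**

Suppose there are. In these coordinates, write the lattice as $L\mathbb Z^2$ and the rotation as $z\mapsto z+Mu$. Choose an open axis-parallel square $\Omega$ containing $L[0,1]^2$. Let $\nu_j(z)=c_j$ be the lines supporting the sides of $\Omega$ and the edges that meet $\Omega$, where the forms $\nu_j$ are rational. The signs of the numbers $\nu_j(z)-c_j$ determine whether a generic $z$ lies in $\Omega$, and if so, its colour.

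Consider all systems of strict inequalities in $z$ of the form
$$\pm\big(\nu_j(z+Mu+Lm)-c_j\big)>0,\qquad |u|\le r,\ |m|\le m_0,$$
where $m_0$ is large and fixed. By Fourier–Motzkin elimination, their solvability depends only on the signs of finitely many rational linear forms in the parameters $(L,M,c)$. Rational points are dense in every rational subspace. So there are rational parameters $(L^*,M^*,c^*)$, arbitrarily close to $(L,M,c)$, for which the same systems are solvable.

Take a generic $z$. For each $u\in\mathbb Z^2$, reduce $z+M^*u$ modulo $L^*\mathbb Z^2$ into $L^*[0,1)^2$, and colour $u$ according to the signs of $\nu_j-c_j^*$ at the resulting point. Each window of radius $r$ is described by a solvable starred system. The unstarred system is then solvable, so the window is allowed.

This configuration lies in $X_{\mathcal P}$ and is periodic, contradicting freeness.

**Step 3. Conclusion.**

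Any three directions can be made rational. By Step 2, we can therefore choose coordinates in which edges of slopes $0$, $\infty$, $1$ and $\mu$ occur, with $\mu$ irrational.

By Step 1, the first two slopes give $V=U_1\times U_2$ with $\dim_{\mathbb Q}U_i=2$. The third gives $U_1=U_2=U$, and the fourth gives $\mu U=U$. So $\mu$ is quadratic and $U$ is a line over $\mathbb Q(\mu)$. In these coordinates the entries of $L$ and $M$ lie in $U$. Hence $A=L^{-1}M$ has entries in $\mathbb Q(\mu)$.

### Sufficiency

The argument uses Ammann bars, a classical device for quadratic tilings; compare [6].

Let the entries of $A$ lie in $\mathbb Q(\mu)$, where $\mu>0$ is the square root of a nonsquare integer. A prime denotes Galois conjugation. The matrix $A-A'$ is $\mu$ times a rational matrix. It is invertible, since a nonzero integer vector $u$ in its kernel would make $Au$ rational, contradicting freeness.

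Choose a positive integer $q$ such that $U=\frac1q\mathbb Z[\mu]$ contains the entries of $A$. Put
$$\nu_1=z_1,\quad\nu_2=z_2,\quad\nu_3=z_1+z_2,\quad\nu_4=z_1+\mu z_2 .$$
For $c\in U$, call the line $\{\nu_i=c\}$ a *cut*, and call $\{\nu_i'=c'\}$ its *bar*.

Fix a large $\rho$. For $w\in\mathbb R^2$, let $\mathcal L(w)$ be the family of cuts with $|c'-\nu_i'(w)|\le\rho$. The set $\{(c,c'):c\in U\}$ is a lattice with dense projections. So $\mathcal L(w)$ is locally finite, and its open cells have diameter at most $\delta$, where $\delta\to0$ as $\rho\to\infty$, uniformly in $w$.

Let $\mathcal P$ consist of the cells of $\mathcal L(0)$ in $(0,1)^2$. For large $\rho$ this is a partition of the torus, and $\lfloor z+Ae_j\rfloor$ is constant on each atom.

Take $r$ much larger than $\rho$, and let $x$ be a configuration whose windows of radius $r$ are allowed. We show that $x\in X_{\mathcal P}$ and that $x$ determines a single point.

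**Lifting.** Define $\gamma(u)\in Au+\mathbb Z^2$ by $\gamma(0)=0$ and
$$\gamma(u+e_j)=\gamma(u)+Ae_j-\lfloor z+Ae_j\rfloor\qquad(z\in P_{x(u)}).$$
This is consistent because the $2\times2$ patterns of $x$ are allowed. The set $\Delta(u)=P_{x(u)}-\gamma(u)$ is a cell of $\mathcal L(w(u))$, where $w(u)=-\gamma(u)'$. For a ball $B$, the set $D(x|_B)$ is the image in $\mathbb T^2$ of $\bigcap_{u\in B}\Delta(u)$. In particular,
$$\Delta(u)\cap\Delta(\tilde u)\ne\emptyset\qquad\text{if }|u-\tilde u|\le r.\tag{8.1}$$

Choose $\zeta(u)\in\Delta(u)$, and extend $\zeta$ to an $O(\delta)$-Lipschitz map on $\mathbb R^2$. For large $\rho$, the map
$$\omega(t)=(A-A')t+\zeta(t)$$
is a bi-Lipschitz homeomorphism of $\mathbb R^2$, with constants independent of $\rho$ and $x$. Since $\gamma(u)-\gamma(u)'=(A-A')u$, we have $|w(u)-\omega(u)|\le1$.

**Signs.** Say that $u$ is *near* $w$ if $|u-\omega^{-1}(w)|\le1$. Then $|w(u)-w|$ is bounded independently of $\rho$. So every cut $\{\nu_i=c\}$ whose bar passes through $w$ belongs to $\mathcal L(w(u))$.

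Let $s_i(c)$ be the sign of $c-\nu_i$ on $\Delta(u)$. By (8.1) and the connectedness of the bar, this sign does not depend on the choice of $w$ on the bar or of $u$ near $w$.

If a cut belongs to $\mathcal L(w(u))$, its bar passes within $O(\rho)$ of $w(u)$. By (8.1) and the choice of $r$, the cell $\Delta(u)$ lies on the side prescribed by $s_i(c)$. Thus every $\Delta(u)$ is an intersection of finitely many of the half-planes
$$\{z:\ s_i(c)\,(c-\nu_i(z))>0\}.\tag{8.2}$$
Moreover, half-planes whose bars pass through a common point have nonempty intersection.

**Boundedness.** Put $Z=\zeta\circ\omega^{-1}$, and suppose $\nu_i'(w)=\nu_i'(\tilde w)$. For $u$ near $w$ and $\tilde u$ near $\tilde w$, the cells $\Delta(u)$ and $\Delta(\tilde u)$ lie on the same side of each cut $\{\nu_i=c\}$ with $|c'-\nu_i'(w)|\le\rho/2$. These numbers $c$ have uniformly bounded gaps. Hence
$$\nu_i(Z(w))=\nu_i(Z(\tilde w))+O(1).$$

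For $i=1,2$ this gives $Z(s,t)=(f(s),h(t))+O(1)$ with $f$ and $h$ continuous. For $i=3$ it gives $f(s)+h(t)=f(s+t)+O(1)$. So $h=f+O(1)$, and $f$ is additive up to a bounded error. Therefore $f(s)=\beta s+O(1)$ for some $\beta$.

For $i=4$, compare $w=(\mu t,t)$ with $\tilde w=0$. This gives $2\beta\mu t=O(1)$, so $\beta=0$. Thus $Z$ is bounded, and $s_i(c)$ is the sign of $c$ when $|c|$ is large.

**Monotonicity.** For $c_1,c_2\in U$, the bars of the four cuts through $(c_1,c_2)$ all pass through $(c_1',c_2')$. Hence
$$s_1(c_1)=s_2(c_2)\ \Longrightarrow\ s_3(c_1+c_2)=s_4(c_1+\mu c_2)=s_1(c_1).\tag{8.3}$$

Suppose $s_1(c)=+$ and $s_1(c+b)=-$ with $b>0$. Some $c_2\in b\mathbb Z$ has $s_2(c_2)=-$ and $s_2(c_2+b)=+$. Then (8.3) gives $s_3(c+c_2+b)$ both signs, which is impossible. So $s_1$ is nondecreasing, and likewise $s_2$.

Let $z^*=(z_1^*,z_2^*)$ consist of the points at which $s_1$ and $s_2$ change sign. By (8.3) and the density of $U$, for every $i$,
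$$s_i(c)=\operatorname{sign}(c-\nu_i(z^*))\qquad\text{whenever }c\ne\nu_i(z^*).$$

**Conclusion.** If at least two cuts pass through $z^*$, then $z^*\in\mathbb Q(\mu)^2$, and their bars all pass through $(z^*)'$. So in every case, the half-planes (8.2) of the cuts through $z^*$ intersect in a nonempty open cone with apex $z^*$.

Any finite set of half-planes (8.2) contains all points of this cone that are close enough to $z^*$. Hence every finite pattern of $x$ is allowed, and $X_{\mathcal P}$ is an SFT. Every cut belongs to some $\mathcal L(w(u))$, so the closures of $\bigcap_{|u|\le m}\Delta(u)$ shrink to $z^*$. Thus $\mathcal P$ is a Markov partition. ∎
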